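\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The very weak 0-1 law holds for EMSO(FO$^2$)\\ and fails beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Existential monadic second order (EMSO) logic has no convergence law on $G(n,p)$, even with two first order variables. We determine how much of the law survives. Adding a vertex changes the probability of any EMSO(FO$^2$) sentence by $o(1)$, uniformly in $p$. For constant $p$ and first order prefix $\exists^*\forall^*\exists^*$, the probability rises by at most $(\ln n)^{O(1)}/n$ in one step, although on $G(n,1/2)$ it can fall from $1-o(1)$ to $o(1)$. With three variables, or with the prefix $\forall^*\exists^*\forall^*$, one can express the parity of $n$.

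\section{Introduction}

An {\it existential monadic second order} (EMSO) sentence about graphs has the form $\exists X_1\ldots\exists X_t\,\psi$, where the $X_i$ range over sets of vertices and $\psi$ is a first order (FO) sentence in adjacency $\sim$, equality and the $X_i$. We write EMSO($\mathcal F$) when $\psi$ is restricted to a class $\mathcal F$. The class FO$^k$ consists of formulas with $k$ reusable variables. The classes $\Sigma_j$ and $\Pi_j$ consist of formulas equivalent to a prenex formula with $j$ alternating, possibly empty, blocks of quantifiers, starting with $\exists$ and $\forall$ respectively. Thus $\Pi_2=\forall^*\exists^*$ and $\Sigma_3=\exists^*\forall^*\exists^*$. All these classes are closed under $\wedge$ and $\vee$.

For a sentence $\varphi$ and the binomial random graph $G(n,p)$, put
$$
P_n={\sf P}(G(n,p)\models\varphi),\qquad V_N=\sum_{n<N}|P_{n+1}-P_n|.
$$
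Throughout, $q=\min\{p,1-p\}$, and ``whp'' means with probability $1-o(1)$.\\

For constant $p$, the {\it 0-1 law} ($P_n$ tends to $0$ or $1$) holds for FO sentences~\cite{Fagin,Glebskii}. Kolaitis and Vardi proved it for a class containing EMSO($\Sigma_2$); see~\cite{KV} for the classification of second order prefix classes that followed. Non-convergent sentences were found by Kaufmann and Shelah~\cite{KS} in monadic logic, by Kaufmann~\cite{Kaufmann} in EMSO with several binary relations, and by Le Bars~\cite{LeBars} in EMSO on graphs. Le Bars conjectured that EMSO(FO$^2$) obeys the 0-1 law. This was refuted by Popova and Zhukovskii~\cite{PZ}, and then for every constant $p$ by Akhmejanova and Zhukovskii~\cite{AZ}.

These examples leave open whether the fragments obey any limit law at all. When convergence fails, the standard substitute is Shelah's {\it very weak 0-1 law}, which says that $P_{n+1}-P_n\to0$ for every sentence. He proved it for FO logic on ordered random graphs~\cite{Shelah}; see also~\cite{BS}. Our first result is that the conjecture of Le Bars is true in this sense, at all densities.

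\begin{theorem}\label{th:two}
For every $\varphi\in{\rm EMSO(FO}^2)$,
$$
\sup_{0\leq p\leq1}|P_{n+1}-P_n|=O\left(\frac{(\ln\ln n)^2}{\ln n}\right).
$$
For constant $p\in(0,1)$, there is $C$ such that $-C\frac{\ln^2n}{n}\leq P_{n+1}-P_n\leq C\frac{\ln n}{n}$ for all $n\geq2$.
\end{theorem}

By Scott's normal form, EMSO(FO$^2$) is contained in EMSO($\Pi_2$). Half of the law extends to this class and even to EMSO($\Sigma_3$), with any number of variables. Say that the {\it one-sided law} holds if $\limsup(P_{n+1}-P_n)\leq0$ for every sentence.

\begin{theorem}\label{th:one}
Let $p\in(0,1)$ be constant, and let the FO part of an EMSO sentence $\varphi$ have a prefix $\exists^*\forall^*\exists^*$ of length $k$. Then there is $C$ such that $P_{n+1}-P_n\leq C(\ln n)^{k+1}/n$ for all $n\geq2$.
\end{theorem}

\begin{corollary}\label{cor}
For such $\varphi$ and $p$, we have $V_N=O((\ln N)^{k+2})$, and the limit points of $(P_n)$ form an interval. If $P_n$ converges along an increasing sequence with $n_{i+1}-n_i=O(n_i^{1-\varepsilon})$ for some $\varepsilon>0$, such as an arithmetic progression or the squares, then $P_n$ converges.
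\end{corollary}

Indeed, $V_N$ exceeds twice the sum of the upward steps by at most $1$. Every value strictly between $\liminf P_n$ and $\limsup P_n$ is crossed upwards infinitely often, by steps tending to $0$. Finally, $P_{n_{i+1}}-o(1)\leq P_n\leq P_{n_i}+o(1)$ for $n_i\leq n\leq n_{i+1}$.

In Theorem~\ref{th:one}, the exponent has to depend on the sentence, and there is no corresponding lower bound.

\begin{theorem}\label{th:sharp}
{\rm(i)} For every $a\in\mathbb N$, there is $\varphi\in{\rm EMSO}(\Pi_2)$ such that, for every constant $p\in(0,1)$, we have $V_N\geq(\ln N)^a$ for all large $N$.

{\rm(ii)} There are $\varphi\in{\rm EMSO}(\Pi_2)$ and a sequence $n_i\to\infty$ such that, for $p=1/2$, we have $P_{n_i}\to1$ and $P_{n_i+1}\to0$.
\end{theorem}

One more variable, or one more alternation, destroys the one-sided law too.

\begin{theorem}\label{th:parity}
For every constant $p\in(0,1)$, each of ${\rm EMSO(FO}^3)$ and ${\rm EMSO}(\Pi_3)$ contains a sentence that is false on all graphs of odd order and true whp on $G(n,p)$ for even $n$.
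\end{theorem}

For $G(n,1/2)$, this gives a complete classification of the logics EMSO($\mathcal F$) by number of variables and by alternation. The first row and the column for the 0-1 law were known~\cite{KV,PZ}.

\begin{center}
\begin{tabular}{l|ccc}
$\mathcal F$ & 0-1 law & very weak law & one-sided law\\ \hline
FO$^1$; $\Sigma_2$ and below & yes & yes & yes\\
FO$^2$ & no & yes & yes\\
$\Pi_2$; $\Sigma_3$ & no & no & yes\\
FO$^3$ and above; $\Pi_3$ and above & no & no & no
\end{tabular}
\end{center}

Theorems~\ref{th:two} and~\ref{th:one} are proved in Sections~\ref{sec:two} and~\ref{sec:one}. In both, we move all witnesses of existential FO quantifiers into a small set, so that a random vertex can be deleted. With two variables, this set also tells us how to colour a new vertex, and we apply the sample compression argument of Littlestone and Warmuth~\cite{LW}. Section~\ref{sec:aux} prepares the three constructions of Sections~\ref{sec:osc}--\ref{sec:parity}. They use the idea of coding relations and orders by neighbourhoods in small sets, which comes from~\cite{KS,Kaufmann}. What is new in Theorem~\ref{th:parity} is the restriction on the FO part.\\

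{\it Remark.} We prove Theorem~\ref{th:sharp}(ii) only for $p=1/2$. Also, the table concerns blocks of arbitrary length: we do not settle individual short prefixes such as $\forall\exists\forall$.

\section{Two variables}\label{sec:two}

Fix $\varphi\in{\rm EMSO(FO}^2)$. By Scott's normal form (see~\cite{GKV}), after adding set variables we may assume that its FO part is
$$
\forall x\forall y\,\alpha(x,y)\ \wedge\ \bigwedge_{i=1}^m\forall x\exists y\,\beta_i(x,y),
$$
where $\alpha,\beta_i$ are quantifier-free. On graphs with at least two vertices, we may replace $\beta_i(x,y)$ by $x\neq y\wedge(\beta_i(x,y)\vee\beta_i(x,x))$.

Regard a choice of the sets as a colouring with $r$ colours, discarding the colours that violate $\alpha(x,x)$. The {\it type} of an ordered pair of distinct vertices records their colours and whether they are adjacent. Then $\varphi$ says that there is a {\it valid} colouring: every pair has a type allowed by $\alpha$, and for every $x$ and $i$ there is a {\it witness} $y\neq x$ such that the type of $(x,y)$ satisfies $\beta_i$.

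\subsection{Certificates}

A {\it certificate} in $G$ is a triple $(K,c,\Lambda)$, where $c$ is a valid colouring of $G[K]$, and $\Lambda$ is a set of colours such that all types with both colours in $\Lambda$ are allowed. A vertex $v\notin K$ {\it fits} if giving it some colour from $\Lambda$ extends $c$ to a valid colouring of $G[K\cup\{v\}]$. Note that $K$ together with any set of fitting vertices induces a model of $\varphi$.

Call a graph {\it $s$-mixed} if there are both an edge and a non-edge between any two disjoint sets of size $s$.

\begin{lemma}\label{lm:cert}
Let $\kappa=(2+3m)rs$. Every $s$-mixed model of $\varphi$ with at least $\kappa$ vertices has a certificate with $|K|=\kappa$ such that all other vertices fit.
\end{lemma}

\begin{proof}
Take a valid colouring. Call a colour class large if it has at least $2s$ vertices, and let $\Lambda$ be the set of colours of large classes. Every type with both colours in $\Lambda$ occurs in the graph, so it is allowed.

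In each large class $B$, choose a set $T_B$ of size $s$. Fewer than $s$ vertices outside $T_B$ have no neighbour in $T_B$, and fewer than $s$ have no non-neighbour there. Let $X$ consist of these exceptional vertices and the sets $T_B$, over all large $B$. Then $|X|\leq3rs$.

Put into $K$ all classes that are not large, all sets $T_B$, and $m$ witnesses for each vertex of $X$. Add arbitrary vertices to reach the size $\kappa$. If $x\notin X$ has a witness in a large class $B$, then a vertex of $T_B$ with the same adjacency to $x$ is also a witness. Hence every vertex has a full set of witnesses in $K$. So $K$, the restricted colouring and $\Lambda$ form a certificate, and each other vertex fits with its original colour.
\end{proof}

\subsection{Large degrees}

Let $d=nq\geq\frac12\ln n$. Let $G_{n+1}=G(n+1,p)$, and let $G_n$ be its subgraph induced on $[n]$. All constants below depend only on $\varphi$. For $s=\lceil4\ln d/q\rceil$ and large $n$, the probability that $G_{n+1}$ is not $s$-mixed is at most
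$$
2\binom{n+1}{s}^2e^{-qs^2}\leq2(d^2\cdot d^{-4})^s\leq2d^{-2}.
$$
Also, $\kappa=O(n\ln d/d)$, so $\kappa\leq n/2$.

By Lemma~\ref{lm:cert}, an $s$-mixed model of $\varphi$ has at most $\kappa$ vertices whose deletion makes $\varphi$ false. By symmetry,
\begin{equation}\label{eq:up}
{\sf P}(G_{n+1}\models\varphi,\ G_n\not\models\varphi)\leq\frac{\kappa}{n+1}+2d^{-2}=O\left(\frac{\ln d}{d}\right).
\end{equation}

For the other direction, fix $K\subset[n]$ of size $\kappa$, a colouring $c$ of $K$ and a set $\Lambda$. Condition on the graph induced on $K$, and suppose that $(K,c,\Lambda)$ is a certificate. The other vertices then fail to fit independently, with a common probability $\eta$. So the probability that $\eta>\varepsilon$ and all of $[n]\setminus K$ fits is at most $e^{-\varepsilon n/2}$. Since $n/\kappa\leq d$, the number of triples is at most $(ern/\kappa)^\kappa2^r=e^{O(\kappa\ln d)}$.

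Take $\varepsilon=C\kappa\ln d/n$ with $C$ large. With probability at least $1-1/d$, every certificate of size $\kappa$ that all other vertices of $G_n$ fit has $\eta\leq\varepsilon$. If $G_n$ is an $s$-mixed model of $\varphi$, choose such a certificate by looking only at $G_n$. The vertex $n+1$ fits with conditional probability $1-\eta$. Therefore
\begin{equation}\label{eq:down}
{\sf P}(G_n\models\varphi,\ G_{n+1}\not\models\varphi)\leq\varepsilon+\frac1d+2d^{-2}=O\left(\frac{\ln^2d}{d}\right).
\end{equation}
Bounds (\ref{eq:up}) and (\ref{eq:down}) prove Theorem~\ref{th:two} in this range, which includes constant $p$.

\subsection{Small degrees}

Let $nq<\frac12\ln n$. Passing to complements, assume that $q=p$.

If a graph has more than $2r$ isolated vertices, adding one more does not change the truth of $\varphi$. Indeed, the new vertex can take a colour shared by two isolated vertices. Conversely, if three isolated vertices share a colour, one of them can be deleted.

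Let $G^+$ be $G(n,p)$ with an additional isolated vertex, relabelled uniformly at random. Let $I$ count isolated vertices. In $G(n+1,p)$, we have
$$
\mu:={\sf E}I=(n+1)(1-p)^n=\Omega(\sqrt n),\qquad \frac{{\sf Var}\,I}{\mu^2}\leq\frac1\mu+\frac p{1-p}=O(n^{-1/2}).
$$
For every graph $H$, we have ${\sf P}(G^+=H)={\sf P}(G(n+1,p)=H)\,I(H)/\mu$. So the total variation distance between the two random graphs is $\frac12{\sf E}|I/\mu-1|=O(n^{-1/4})$. By Chebyshev's inequality, $I(G^+)>2r+1$ with probability $1-O(n^{-1/4})$. Hence $|P_{n+1}-P_n|=O(n^{-1/4})$, and Theorem~\ref{th:two} is proved.

\section{The one-sided law}\label{sec:one}

From now on $p\in(0,1)$ is constant, and $\Gamma(v)$ denotes the neighbourhood of $v$. Fix $\varphi$ and $k\geq1$ as in Theorem~\ref{th:one}, and let $s=\lceil(k+3)q^{-k}\ln n\rceil$. Say that $T$ {\it shatters} $A$ if every subset of $A$ equals $\Gamma(y)\cap A$ for some $y\in T$.

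\begin{lemma}\label{lm:hit}
For large $n$, with probability at least $1-1/n$, the following holds in $G(n,p)$. Every set $B$ has a subset $H(B)$ of size $O(s^{k+1})$ such that, whenever $|A|\leq k$ and $y\in B\setminus A$, some $y'\in H(B)\setminus A$ satisfies $\Gamma(y')\cap A=\Gamma(y)\cap A$.
\end{lemma}

\begin{proof}
Fix disjoint sets $T,A_1,\ldots,A_s$ with $|T|=s$ and $1\leq|A_i|\leq k$. The probability that $T$ shatters no $A_i$ is at most $(2^k(1-q^k)^s)^s\leq(2^kn^{-k-3})^s$. There are at most $n^{(k+1)s}$ choices of the sets, so with probability at least $1-1/n$ this never happens.

In that case, given $T$ of size $s$, take a maximal family of disjoint sets of size at most $k$ that avoid $T$ and are not shattered by it. Let $X(T)$ be the union of this family and $T$. Then $|X(T)|\leq(k+1)s$, and $T$ shatters every set of size at most $k$ that avoids $X(T)$.

By induction on $h\leq k$, we construct $H_h(B)\subset B$ that works for all $|A|\leq h$. If $|B|\leq s$, take $H_h(B)=B$. Otherwise, choose $T\subset B$ of size $s$, and put $H_0(B)=T$ and
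$$
H_h(B)=T\cup\bigcup_{x\in X(T)}\Bigl[H_{h-1}\bigl(B\cap\Gamma(x)\bigr)\cup H_{h-1}\bigl(B\setminus(\Gamma(x)\cup\{x\})\bigr)\Bigr].
$$
Clearly $|H_h(B)|=O(s^{h+1})$. If $A$ avoids $X(T)$, then $T$ contains the required $y'$. Otherwise, take $x\in A\cap X(T)$, and apply the induction hypothesis to $A\setminus\{x\}$ and to whichever of $B\cap\Gamma(x)$ and $B\setminus(\Gamma(x)\cup\{x\})$ contains $y$.
\end{proof}

Write $\varphi=\exists\bar X\,\exists\bar u\,\forall\bar x\,\exists\bar y\,\psi$. Let $G$ be a model of $\varphi$ with the property in Lemma~\ref{lm:hit}, and fix suitable $\bar X$ and $\bar u$. Let $K$ consist of $\bar u$ and the sets $H(B)$, where $B$ runs over the colour classes defined by $\bar X$.

We claim that $G[W]\models\varphi$ for every $W\supset K$. Given $\bar x$ in $W$, choose $\bar y$ in $G$ satisfying $\psi$. Suppose that an entry $y$ of $\bar y$ lies outside $W$. Let $B$ be its colour class, and let $A$ be the set of vertices other than $y$ that occur in $\bar u,\bar x,\bar y$. Replace all occurrences of $y$ by the vertex $y'$ from the lemma. This preserves colours, adjacencies and equalities, and hence $\psi$. Repeating the step moves all of $\bar y$ into $W$.

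As in (\ref{eq:up}), symmetry gives $P_n-P_{n-1}\leq O(s^{k+1})/n+1/n$. Theorem~\ref{th:one} follows.

\section{Auxiliary lemmas}\label{sec:aux}

Our constructions use quantified relations of higher arity. The next two lemmas replace them with sets. A formula with free set variables {\it defines} a relation on a graph if, for some values of those variables, it holds exactly on the tuples of the relation.

\begin{lemma}\label{lm:subst}
Let $j\in\{1,2\}$. Let $\psi\in\Pi_2$ use adjacency, set variables and relation symbols $R_1,\ldots,R_t$. Let $\rho_i^+,\rho_i^-\in\Sigma_j$ be formulas, each with its own set variables. Then there is a sentence of ${\rm EMSO}(\Pi_{j+1})$ saying that $\psi$ holds for some sets and some relations $R_i$ such that $\rho_i^+$ defines $R_i$ and $\rho_i^-$ defines its complement.
\end{lemma}

\begin{proof}
Move the negations in $\psi$ to the atoms, and replace $R_i$ with $\rho_i^+$ and $\neg R_i$ with $\rho_i^-$. Add the conjuncts $\forall\bar x\,(\rho_i^+\vee\rho_i^-)$ and $\forall\bar x\,\neg(\rho_i^+\wedge\rho_i^-)$. The result is in $\Pi_{j+1}$. Quantify all set variables.
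\end{proof}

Put $L=\ln n/\ln\frac1{1-p}$. For every fixed $r$, whp
\begin{equation}\label{eq:ext}
\text{if }A\subset Y,\ |A|\leq r,\ |Y|\leq L/2,\text{ then }\Gamma(w)\cap Y=A\text{ for some }w\notin Y.
\end{equation}
Indeed, each $w$ works with probability at least $p^rn^{-1/2}$, and there are $n^{O(L)}$ pairs $(A,Y)$.

\begin{lemma}\label{lm:small}
Let $\mathcal K$ be a polynomial time decidable class of finite structures with relations $\bar R$, closed under isomorphism. Let $\psi\in\Pi_2$ use adjacency, $\bar R$ and set variables, one of which is $U$. Consider the statement
\begin{center}
$(*)$\quad $\psi$ holds for some sets and relations $\bar R$ on $U\neq\varnothing$ with $(U,\bar R)\in\mathcal K$.
\end{center}
For every $C$, there is $\varphi\in{\rm EMSO}(\Pi_2)$ that implies $(*)$ on all graphs and has the following property for every constant $p$: whp, if $(*)$ holds with $|U|\leq CL$, then $\varphi$ holds.
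\end{lemma}

\begin{proof}
Fagin's theorem~\cite{FaginNP} says that every isomorphism-closed NP class is definable in existential second order logic. In Skolem normal form, the FO part of the definition is $\Pi_2$. Relativize it to $U$ and add it to $\psi$. Let $r\geq2$ bound the arities of all relations now in use. By Lemma~\ref{lm:subst}, it suffices to give $\Sigma_1$ formulas that, under (\ref{eq:ext}), define every relation of arity $h\leq r$ on a set $U$ with $|U|\leq CL$, and its complement.

First let $\mathcal F$ be a family of $h$-subsets of a set of size at most $(r+1)CL$. Split that set into parts of size at most $L/(2r)$, and let $Y_1,\ldots,Y_m$ be the unions of at most $h$ parts. For large $n$, we can take $m$ depending only on $r$ and $C$. Put $W_i=\{w:\Gamma(w)\cap Y_i\in\mathcal F\}$. Distinct vertices $u_1,\ldots,u_h$ form a member of $\mathcal F$ exactly when, for some $i$, they lie in $Y_i$ and have a common neighbour in $W_i$. This is a $\Sigma_1$ condition.

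For $R\subset U^h$, choose disjoint copies $U_1,\ldots,U_h$ of $U$ outside $U$. Let $\mathcal M$ be the family of pairs formed by an element and one of its copies. Represent $(z_1,\ldots,z_h)\in R$ by the set consisting of the copy of $z_i$ in $U_i$ for each $i$, and let $\mathcal F$ be the family of these sets. Then $R(\bar z)$ holds exactly when $\bar z\in U^h$ and there are $u_i\in U_i$ with $\{z_i,u_i\}\in\mathcal M$ and $\{u_1,\ldots,u_h\}\in\mathcal F$. For the complement, use this formula for $U^h\setminus R$ and add the disjuncts $z_i\notin U$.
\end{proof}

We also use the fact that, when balls are thrown independently into bins, the bin loads are negatively associated~\cite{DR}. Consequently, indicators that the loads of distinct bins exceed given levels have nonpositive covariances, and Hoeffding's inequality applies to their sum.

\section{Many oscillations}\label{sec:osc}

Here we prove Theorem~\ref{th:sharp}(i). Put $K=2a+7$. Let $Z$ be a set of size $j\geq K$. Call a $K$-subset of $Z$ {\it realized} if it equals $\Gamma(v)\cap Z$ for some $v\notin Z$, and let $f(Z)$ be the fraction of $K$-subsets that are realized. Our sentence asks for a set $Z$ with
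$$
f(Z)\in J_j:=\bigcup_{i=0}^{j^a-1}\left[\frac12+\frac{4i}{j^{a+1}},\ \frac12+\frac{4i+2}{j^{a+1}}\right]\subset\left[\frac12,\frac12+\frac4j\right].
$$
To express this, consider the following $\Pi_2$ conditions on $R\subset Z^K$ and a set $W$:
\begin{itemize}
\item $W\cap Z=\varnothing$, and no vertex of $W$ has $K+1$ neighbours in $Z$;
\item every tuple of $R$ has distinct entries and a common neighbour in $W$;
\item if $v\notin Z$ is adjacent to $K$ distinct vertices of $Z$ that form a tuple outside $R$, then $v$ has another neighbour in $Z$.
\end{itemize}
They hold for some $W$ exactly when $R$ consists of all orderings of the realized sets. The condition $f(Z)\in J_j$ is then a polynomial time property of $(Z,R)$. Let $\varphi$ be given by Lemma~\ref{lm:small} with $U=Z$ and $C=2$.

Put $\pi_j=p^K(1-p)^{j-K}$ and $F(n,j)={\sf E}f(Z)=1-(1-\pi_j)^{n-j}$. By Hoeffding's inequality,
$$
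{\sf P}\bigl(|f(Z)-F(n,j)|>j^{-a-2}\bigr)\leq2\exp\left(-2\binom jKj^{-2a-4}\right)=2e^{-\Omega(j^3)}.
$$
There are at most $n^j$ sets of size $j$. So whp $|f(Z)-F(n,j)|\leq j^{-a-2}$ for all $Z$ with $j\geq L/2$. By (\ref{eq:ext}), whp all smaller $Z$ have $f(Z)=1\notin J_j$.

For large $j$ and $0\leq i<2j^a$, let $\theta=\frac12+(2i+1)j^{-a-1}$, and let $n=n(j,i)$ be the least integer with $F(n,j)\geq\theta$. Then $F(n,j)=\theta+O(\pi_j)$ and $n\pi_j\to\ln2$, so $j=L+O(1)$. The function $F(n,\cdot)$ is decreasing, and
$$
F(n,j+1)\to1-2^{-(1-p)}<\frac12,\qquad F(n,j-1)\to1-2^{-1/(1-p)}>\frac12.
$$
Thus whp only sets of size $j$ can succeed. For even $i$, the point $\theta$ is the centre of an interval of $J_j$. For odd $i$, its distance from $J_j$ is $j^{-a-1}$. Hence, uniformly in $i$, we have $P_{n(j,i)}=1-o(1)$ for even $i$ and $P_{n(j,i)}=o(1)$ for odd $i$.

The numbers $n(j,i)$ increase with $i$, and their ranges are disjoint for distinct large $j$. Each $j$ contributes $\Omega(j^a)$ to the variation. Therefore $V_N=\Omega((\ln N)^{a+1})$.

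\section{A fall in one step}\label{sec:fall}

We prove Theorem~\ref{th:sharp}(ii) using a random pigeonhole problem that can be solved with no hole to spare. It extends $d$-ary cuckoo hashing~\cite{FPSS}, in which every element chooses one of $d$ random slots. There, a positive fraction of slots is available to no element. We let pairs of elements reach those slots.

\subsection{An allocation problem}

Let $d$ be a large constant, $k\to\infty$ and $N=d2^k$. A {\it slot} is a member of $[d]\times\{0,1\}^k$, and the slots with first coordinate $i$ form {\it table} $i$. Suppose that every element $v$ of a finite set carries words $\nu_0(v),\ldots,\nu_{d+1}(v)\in\{0,1\}^k$.

For $0\leq j<k/3$, a {\it region of level $j$} is a binary word of length $k-2j$ that starts with $0^j1$. There are $R_j=2^{k-3j-1}$ of them. An element $v$ {\it lies in} a region if that region is a prefix of $\nu_0(v)$, so $v$ lies in at most one region. The {\it home} of a region is the slot of table~$1$ obtained by padding the region with zeros. Distinct regions have distinct homes.

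An {\it allocation} gives every element an index $i(v)\in[d]$ and one of three roles: ordinary, leader or follower. Every leader and every follower must lie in a region, and no region may contain two leaders or two followers. The allocation generates the following {\it claims}:
\begin{itemize}
\item an ordinary element $v$ claims $(i(v),\nu_{i(v)}(v))$;
\item a region containing a leader, a follower or both claims its home;
\item a leader $x$ and a follower $y$ in the same region jointly claim the slot $(i(y),\nu_{d+1}(x)\oplus\nu_{d+1}(y))$, where $\oplus$ is addition modulo $2$.
\end{itemize}
The allocation is {\it proper} if no slot is claimed twice. The number of claims equals the number of elements. So there is no proper allocation of more than $N$ elements.

\begin{lemma}\label{lm:alloc}
If there are exactly $N$ elements and all their words are independent and uniform, then whp there is a proper allocation.
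\end{lemma}

\begin{proof}
Expose $\nu_1,\ldots,\nu_d$, and join each $v$ to the $d$ slots $(i,\nu_i(v))$. Whp this bipartite graph has the following properties.
\begin{itemize}
\item[(P1)] For $m\leq N/100$, at most $dm/10$ edges join any set of at most $m$ elements to any set of at most $m$ slots.
\item[(P2)] There is an edge between any $\lceil N/100\rceil$ elements and any $\lceil N/100\rceil$ slots.
\end{itemize}
Indeed, for large $d$, the probabilities of failure are at most
$$
\sum_{m\leq N/100}\left(\frac{eN}m\right)^{2m}\left(\frac{10em}N\right)^{dm/10}\leq\sum_{m\leq N/100}\left(\frac mN\right)^m=o(1)
$$
and $4^Ne^{-dN/10^4}=o(1)$, respectively.\\

{\it Step 1: removing small degrees.} Put $\varepsilon=4e^{-d/32}$, and let $B_0$ be the set of slots of degree less than $3d/4$. The degrees are binomial with mean $d$. By the inequalities of Chernoff and Chebyshev, whp $|B_0|\leq\varepsilon N/2$.

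Start with $A=\varnothing$ and $B=B_0$. As long as possible, add to $A$ an element with at least $d/4$ neighbours in $B$, or add to $B$ a slot with at least $d/4$ neighbours in $A$. The outcome does not depend on the order of additions. If $B_0=\varnothing$, nothing is added. Otherwise, $|B_0|$ additions would give at least $d|B_0|/4$ edges, contradicting (P1) with $m=2|B_0|$. So at the end $|A|+|B|\leq\varepsilon N$.

By (P1) and Hall's theorem, $A$ can be matched into $B$. Fix such a matching, and let $S\subset B$ be the set of unmatched slots. Let $H$ be the graph obtained by deleting $A\cup B$. In $H$, elements have degree greater than $3d/4$ and slots have degree greater than $d/2$.\\

{\it Step 2: candidates.} There is a set of at least $N/3$ elements of $H$, called {\it candidates}, such that every slot of $H$ has more than $d/10$ neighbours in $H$ that are not candidates. To find it, pick each element of $H$ with probability $1/2$. A slot of $H$ has at most $d/10$ unpicked neighbours with probability at most $e^{-d/25}$. Discard all picked neighbours of such slots. The degree condition now holds, and the expected number of picked elements left is at least $(1-\varepsilon)N(\frac12-de^{-d/25})\geq N/3$. Fix a set of candidates.\\

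{\it Step 3: usable regions.} Expose $\nu_0$. Call a region of level $j$ {\it usable} if it contains at least $2\cdot4^j$ candidates and its home is not in $B$. We consider only levels with $16^{j-1}<N$. For them, $R_j\geq N^{1/4}/(16d)$.

The number of candidates in a region is binomial with mean at least $d4^j/3$, so it is too small with probability at most $1/10$. The distribution of $B$ is invariant under permutations of table~$1$. Thus, given its size, the part of $B$ in table~$1$ is a uniformly random subset, of density at most $\varepsilon d\leq1/10$. For each of these two kinds of failure, the indicators have nonpositive covariances. Chebyshev's inequality and a union bound over $O(\ln N)$ levels show that whp at least $R_j/2$ regions are usable at every level considered.\\

{\it Step 4: filling $S$.} Expose $\nu_{d+1}$. A usable region {\it offers} a slot $(i,w)$ if it contains distinct candidates $x,y$ with $\nu_{d+1}(x)\oplus\nu_{d+1}(y)=w$. We check Hall's condition for matching each slot of $S$ to a region that offers it.

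Let $S'\subset S$ have size $m=\xi N\geq1$, so that $\xi\leq\varepsilon$. Its slots involve at least $m/d=\xi2^k$ distinct words. Let $j$ be the least integer with $16^j\geq1/\xi$. Then $16^{j-1}<N$, and for large $d$,
$$
R_j\geq\frac{m\xi^{-1/4}}{16d}\geq64m\ln\frac e\xi,
$$
where we used $\xi\leq4e^{-d/32}$. A usable region of level $j$ contains at least $16^j$ unordered pairs of candidates. Their sums are uniform and pairwise independent. So the number of pairs whose sum is a word of $S'$ has mean $\lambda\geq1$ and variance at most $\lambda$. It is therefore positive with probability at least $1/2$.

Distinct regions are independent. By Chernoff's inequality, at least $R_j/8\geq m$ regions offer a slot of $S'$, except with probability $e^{-R_j/32}\leq(\xi/e)^{2m}$. There are at most $(e/\xi)^m$ sets $S'$ of size $m$, and $\sum_{m\leq\varepsilon N}(m/(eN))^m=o(1)$. So whp the matching exists.

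In each matched region, make the corresponding $x$ a leader and $y$ a follower with the appropriate index. These $2|S|$ elements generate claims for all of $S$ and for $|S|$ homes outside $B$.\\

{\it Step 5: the remaining elements.} Delete these elements and homes from $H$. Both sides of the resulting graph have size $N-|A|-2|S|$. All its degrees exceed $d/10$: for slots this follows from Step 2, and each element lost at most its neighbour in table~$1$.

Suppose that there is no perfect matching. Then some set $X$ of elements has fewer than $|X|$ neighbours. The set $Y$ of slots with no neighbour in $X$ then has fewer than $|Y|$ neighbours. By (P1), both $|X|$ and $|Y|$ exceed $N/100$, which contradicts (P2).

So there is a perfect matching. Make its elements and those of $A$ ordinary, with the indices of their matched slots. The resulting allocation is proper.
\end{proof}

\subsection{The sentence}

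Let $p=1/2$. We apply Lemma~\ref{lm:small} with $C=2d+5$. A structure of $\mathcal K$ is the union of disjoint sets $Z_0,\ldots,Z_{d+1}$ of size $k=2\ell$ and a set $I$ of size $\ell$, where $\ell$ is a power of $8$. The set $I$ may meet the others. Each $Z_i$ is enumerated, and the structure has relations for
\begin{itemize}
\item the order of $Z_0$;
\item the $(d+2)$-tuples of vertices that occupy the same position in $Z_0,\ldots,Z_{d+1}$;
\item the pairs $(z,z')$ in $Z_0$ such that, for some level $j$, the position of $z$ is $j+1$ and that of $z'$ is at most $k-2j$; we denote this relation by ${\rm Pre}$.
\end{itemize}
For $v$ outside $D=\bigcup Z_i$, let $\nu_i(v)$ be its adjacency word on $Z_i$. Roles and indices are recorded by set variables. The sentence $\psi$ says that $I$ is independent and that we have a proper allocation of the vertices outside $D$.

Let us check that $\psi\in\Pi_2$. A vertex $x$ lies in some region exactly when it has a neighbour $z$ with ${\rm Pre}(z,z)$. It is a universal condition that such a $z$ is the first neighbour of $x$ in $Z_0$. Given this $z$, it is also universal that $y$ lies in the region of $x$: the two vertices must agree on all $z'$ with ${\rm Pre}(z,z')$. The bit of the home at $z'$ is ${\rm Pre}(z,z')\wedge x\sim z'$.

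Thus a claim is specified by a bounded tuple satisfying a universal formula, and each bit of the claimed slot is quantifier-free in this tuple and the vertices at that position. Two claims need to be compared when they are of different kinds, or belong to different ordinary elements, or involve different followers. So the existence of a slot claimed twice is $\Sigma_2$. So is the existence of two leaders or two followers in a region. Their negations are $\Pi_2$.

Let $\varphi$ be the resulting sentence. For $\ell$ a power of $8$, put
$$
n_\ell=d4^\ell+2(d+2)\ell.
$$
At $n=n_\ell$, fix the sets $Z_i$ in advance. Exactly $d4^\ell$ vertices lie outside $D$, and their words are independent and uniform. Whp the independence number is $(2+o(1))\log_2n=(4+o(1))\ell$, so $I$ can be chosen. By Lemmas~\ref{lm:alloc} and~\ref{lm:small}, $P_{n_\ell}\to1$.

At $n=n_\ell+1$, a structure with parameter $\ell'\leq\ell$ leaves more elements than slots. A structure with $\ell'\geq8\ell$ needs an independent set that whp does not exist. Hence $P_{n_\ell+1}\to0$, and Theorem~\ref{th:sharp} is proved.

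\section{Parity}\label{sec:parity}

\subsection{Table relations}

Put $\ell=\lfloor\ln n/(6\ln(1/q))\rfloor$. Fix $\gamma=\gamma(p)>0$ such that $(1-q)^{\ell-2}\leq n^{-\gamma}$ for large $n$, and let $t=\lceil2/\gamma\rceil$. Fix disjoint enumerated {\it blocks} $Z_0,\ldots,Z_{2t},Y_1,Y_2,Y_3$ of size $\ell$, with union $D$. Let $\nu_i(v)$ be the adjacency word of a vertex $v$ on $Z_i$.

For $v\notin D$, the words $\nu_i(v)$ are independent, and each takes any given value with probability at most $n^{-\gamma}$. Any two distinct vertices have the same word on $Z_i$ with probability at most $n^{-\gamma}$. Ignoring the coordinates at these two vertices, we see that they agree on all the $Z_i$ with probability at most $n^{-4}$.

A {\it table relation} is a relation of arity $h\leq3$ of the form
$$
\{\bar x:\ (\nu_{i_1}(x_1),\ldots,\nu_{i_h}(x_h))\in T\},
$$
where $T$ is arbitrary. Write $E_Z(x,y)$ for $\forall z\,(Z(z)\Rightarrow(z\sim x\Leftrightarrow z\sim y))$.

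\begin{lemma}\label{lm:table}
Whp every table relation is defined by the $\Sigma_2$ formula
$$
\exists w\,\exists u_1\ldots\exists u_h\quad W(w)\wedge\bigwedge_{j=1}^h\bigl[U_j(u_j)\wedge E_{Z_{i_j}}(x_j,u_j)\wedge E_{Y_j}(u_j,w)\bigr].
$$
\end{lemma}

\begin{proof}
A given adjacency pattern on three blocks has probability at least $q^{3\ell}\geq n^{-1/2}$, so whp all such patterns occur. Let $U_j$ consist of the vertices whose words on $Z_{i_j}$ and $Y_j$ are equal. Let $W$ consist of those whose words on $Y_1,\ldots,Y_h$ form a tuple of $T$.
\end{proof}

Complements of table relations are table relations. So any fixed Boolean combination of table relations and sets is also defined by a $\Sigma_2$ formula.

\subsection{Three variables}

For $h=2$, the formula in Lemma~\ref{lm:table} is a composition of four binary relations along the path $x_1,u_1,w,u_2,x_2$. Each of them is in FO$^3$, and FO$^3$ is closed under composition of binary relations.

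Whp the tuples $(\nu_0(v),\ldots,\nu_{2t}(v))$ are distinct. Their lexicographic order is a Boolean combination of binary table relations, so it is defined by an FO$^3$ formula. Our sentence says that, for some values of the set variables, this formula gives a linear order, and some set contains the first vertex, omits the last, and contains exactly one of any two consecutive vertices. This proves Theorem~\ref{th:parity} for FO$^3$.

\subsection{Three blocks}

For $\Pi_3$, we partition the vertices into groups and certify a perfect matching in each group. The description of each matching is stored in a set variable.

Let $m=m(p)$ be large. We use binary relations $\equiv_1,\equiv_2,\approx,{\rm Bit}$, ternary relations ${\rm Flip},M$, and sets $X_{ab},Q_{ab}$ for $a\in[2]$, $b\in[m]$. The classes of $\equiv_a$ will be called {\it buckets of kind $a$}, and those of $\approx$ {\it cells}. Let $\psi$ be the conjunction of the following $\Pi_2$ statements, with free vertex variables quantified universally.
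\begin{itemize}
\item[(A1)] $\equiv_1,\equiv_2,\approx$ are equivalence relations, the $X_{ab}$ partition the vertices, and each $M(w,\cdot,\cdot)$ is symmetric and irreflexive.
\item[(A2)] If $u\approx v$, then ${\rm Bit}(w,u)\Leftrightarrow{\rm Bit}(w,v)$.
\item[(A3)] For all $w,v$, there is $w'$ with ${\rm Flip}(w,v,w')$. If ${\rm Flip}(w,v,w')$, then ${\rm Bit}(w,u)$ and ${\rm Bit}(w',u)$ differ exactly when $u\approx v$.
\item[(A4)] If $u\equiv_av$ and $u\approx v$, then $Q_{ab}(u)\Leftrightarrow Q_{ab}(v)$.
\item[(A5)] For every $w$ and every $x\in X_{ab}$, either ${\rm Bit}(w,v)$ differs from $Q_{ab}(v)$ for some $v\equiv_ax$, or there is exactly one $y\in X_{ab}$ with $y\equiv_ax$ and $M(w,x,y)$.
\end{itemize}

Every finite model of $\psi$ has even order. Indeed, by (A2) and (A3), every union of cells has the form $\{v:{\rm Bit}(w,v)\}$. Let $B$ be a bucket of kind $a$. By (A4), there is $w$ such that ${\rm Bit}(w,\cdot)$ agrees with $Q_{ab}$ on $B$. By (A1) and (A5), $M(w,\cdot,\cdot)$ is a perfect matching on $B\cap X_{ab}$. These sets partition the vertices.

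By Lemmas~\ref{lm:subst} and~\ref{lm:table}, it remains to satisfy $\psi$ whp for even $n$, using fixed Boolean combinations of table relations and sets.\\

{\it Buckets and cells.} For any $g\leq n^{\gamma/2}$, the words of length $\ell$ can be divided into $g$ classes of probability $(1+o(1))/g$: add each word in turn to the lightest class. Do this with $g=\ell$, and let ${\rm cell}(v)\in[\ell]$ be the class of $\nu_0(v)$. Let $\approx$ mean equality of cells.

Do it also with $g=\lfloor(n/(30\ln n))^{1/t}\rfloor$. The classes of $\nu_1,\ldots,\nu_t$ determine the bucket of kind $1$, and those of $\nu_{t+1},\ldots,\nu_{2t}$ determine the bucket of kind $2$. There are $R=g^t\sim n/(30\ln n)$ buckets of each kind. For a constant $C=C(p)$, whp:
\begin{itemize}
\item[(B1)] every bucket has at most $C\ln n$ vertices;
\item[(B2)] no more than $C$ vertices of a bucket share the word $\nu_0$;
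\item[(B3)] every bucket meets more than $9\ell/10$ cells;
\item[(B4)] the bipartite multigraph on the buckets, in which each vertex of $G(n,p)$ is an edge joining its two buckets, is connected.
\end{itemize}
Property (B1) follows from Chernoff's inequality and $|D|=O(\ln n)$. For (B2), whp the vertices of $D$ have distinct words $\nu_0$. A given bucket contains $C$ vertices outside $D$ with a given word with probability at most $(31n^{-\gamma}\ln n)^C\leq n^{-3}$, and there are at most $n^2$ choices. The probability that (B3) fails is at most $2R\,2^\ell n^{-3+o(1)}=o(1)$.

For (B4), consider a cut whose smaller side has $i$ buckets of the first kind and $j$ of the second, where $1\leq i+j\leq R$. It separates $i(R-j)+j(R-i)\geq R(i+j)/2$ pairs of buckets of different kinds. So no edge crosses it with probability at most $n^{-14(i+j)}$. Finally, $\sum_{s\geq1}(2R)^sn^{-14s}=o(1)$.\\

{\it Groups.} A connected multigraph with an even number of edges has an orientation with all in-degrees even: start with any orientation, and repeatedly reverse the edges of a path between two nodes of odd in-degree. So by (B4) we can assign each vertex to one of its two buckets, with every bucket receiving an even number.

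Put $h=2\lfloor\ell/20\rfloor$. By (B1), the vertices assigned to a bucket can be split into $m$ possibly empty groups of even size at most $h$. Let $X_{ab}$ be the union of the $b$-th groups of the buckets of kind $a$. By (B2), there are labels $\lambda(v)\in[C]$ such that the {\it keys} $(\nu_0(v),\lambda(v))$ are distinct in every group. Record the labels by sets.\\

{\it Matchings.} We use a perfect hash family, obtained by the usual random choice~\cite{FK}. There are at most $e^\ell$ keys for large $n$. For $1\leq i\leq h$, a random map from keys to $[i]$ is bijective on a given $i$-set with probability $i!/i^i\geq e^{-h}$. By a union bound over at most $e^{\ell h}$ sets, some $\lceil2\ell he^h\rceil$ maps include one that is bijective on each $i$-set. Over all $i$, this gives a family of at most $2^{\ell/4}$ maps, because $h\leq\ell/10$.

By the Gilbert--Varshamov bound, there is a binary code of length $\ell$ with at least $2^{\ell/4}$ words and distance greater than $\ell/5$. Assign a map to each codeword so that all maps are used. Define the remaining relations as follows.
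\begin{itemize}
\item ${\rm Bit}(w,v)$ is the bit of $\nu_0(w)$ at position ${\rm cell}(v)$.
\item ${\rm Flip}(w,v,w')$ says that $\nu_0(w)$ and $\nu_0(w')$ differ exactly at that position.
\item $M(w,x,y)$ says that the map of the codeword nearest to $\nu_0(w)$ sends the keys of $x,y$ onto a pair $\{2j-1,2j\}$. Ties are broken in a fixed way.
\end{itemize}
All relations have the required form, and (A1)--(A3) hold, since every word occurs as some $\nu_0(w)$.

For each bucket $B$ of kind $a$ and each $b$, choose a codeword $c$ whose map sends the keys of $B\cap X_{ab}$ bijectively onto $[\,|B\cap X_{ab}|\,]$. If the group is empty, take any codeword. Put $v\in B$ into $Q_{ab}$ exactly when $c$ has a $1$ at position ${\rm cell}(v)$. This gives (A4).

Suppose that ${\rm Bit}(w,\cdot)$ agrees with $Q_{ab}$ on $B$. By (B3), $\nu_0(w)$ differs from $c$ in fewer than $\ell/10$ positions, so $c$ is the nearest codeword. Hence $M(w,\cdot,\cdot)$ is a perfect matching on $B\cap X_{ab}$. This gives (A5) and completes the proof of Theorem~\ref{th:parity}.

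\end{document}
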